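\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hyperbolic Heron Triangles and the Law of Cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lal\'in and Mila proved that the hyperbolic Heron triangles with a prescribed
area and angle are parametrized by rational points of an elliptic curve.
We give a short proof which can be checked by hand: in suitable coordinates,
the law of cosines is already an equation for their curve, and completing a
square puts it in Weierstrass form. We also determine the arc of the curve
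that carries the triangles.
\end{abstract}
\maketitle

\section*{}

A Euclidean triangle is called a Heron triangle when its sides and its area are
rational. Prescribing the area and one angle of such a triangle leads to an
elliptic curve. For a right angle this is the congruent number curve, and the
case of an arbitrary angle was worked out by Goins and Maddox \cite{GM}.

In the hyperbolic plane one must first decide which lengths count as rational.
Brody and Schettler \cite{BS} ask for a rational hyperbolic tangent, while
Hartshorne and van Luijk \cite{HvL} ask for a rational exponential.
Lal\'in and Mila \cite{LM} take the second point of view. They say that a
non-degenerate bounded triangle with sides $a,b,c$, opposite angles
$\alpha,\beta,\gamma$ and area $A=\pi-\alpha-\beta-\gamma$ is a
\emph{hyperbolic Heron triangle} if
\[
  e^a,e^b,e^c\in\Q \quad\text{and}\quad
  e^{i\alpha},e^{i\beta},e^{i\gamma},e^{iA}\in\Q(i).
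\]
The numbers $m=\tan(A/2)$ and $u=\tan(\beta/2)$ are then rational, and are
called its \emph{rational area} and \emph{rational angle}. Since $A,\beta>0$
and $A+\beta<\pi$, only pairs with $m,u>0$ and $mu<1$ can occur. We call such
pairs in $\Q^2$ \emph{admissible}.

As in the parametrization of \cite{LM}, the angles of a triangle carry the
labels $\alpha,\beta,\gamma$, and $\beta$ is the prescribed one. We count
\emph{triangles} up to isometries respecting the labels, and
\emph{oriented triangles} up to those which also preserve orientation.
Our purpose is to give a simple proof of \cite[Theorem~1]{LM}, in the
following precise form.

\begin{theorem}\label{th:main}
Let $(m,u)$ be admissible, and consider the elliptic curve
\[
  E:\ y^2=x(x-n)\big(x-n(u^2+1)\big),\qquad
  n=m(m^2+1)\big(2u-m(u^2-1)\big).
\]
\begin{enumerate}
\item The oriented hyperbolic Heron triangles with rational area $m$ and
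rational angle $u$ are in bijection with the points of $E(\Q)$ satisfying the
open condition \eqref{eq:A} of Section~\ref{sub:cubic}.
\item The hyperbolic Heron triangles with rational area $m$ and rational angle
$u$ are in bijection with the points of $E(\Q)$ satisfying the open condition
\begin{equation}\label{eq:Aplus}\tag{A$^+$}
  x>\frac{n(m^2+1)(u^2+1)}{(1-mu)^2},\qquad y<0.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Lal\'in and Mila, with their own condition
\eqref{eq:A}. That condition admits two points for each triangle, which is why
we mention orientations. Part (2) selects one point from each pair.
From the theorem one recovers \cite[Corollary~2]{LM}:

\begin{corollary}\label{cor:infinite}
There is a nonzero polynomial $f$ such that every admissible pair with
$f(m,u)\neq0$ is realized by infinitely many hyperbolic Heron triangles.
This includes every admissible pair with $u=1$, the case of right triangles.
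\end{corollary}

The only earlier proof of the theorem that we know of is the one in \cite{LM},
whose method is also used for spherical triangles in \cite{HLM}. It squares the
law of cosines and expands the result into a quartic in $t=\tan(\alpha/2)$.
A lengthy birational transformation then leads to $E$, and three exceptional
points are examined separately. We do not square, and we keep $e^c$ as a
coordinate next to $t$. The law of cosines then has only five terms, and no
quartic appears. Our change of variables and its inverse are defined at every
triangle, so there are no exceptional cases.

Two ingredients come from earlier work. The use of the laws of sines and
cosines to pass rationality from one side to the others is taken from
\cite{LM}. The substitution in Section~\ref{sub:cubic} is a variant of a
standard one for the curves $a(X+1/X)+(Y+1/Y)+c=0$, found for instance in the
work of Lal\'in, Samart and Zudilin on Mahler measures \cite[Section~3]{LSZ}.
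Our contribution is to notice that the triangles lie on a curve of this shape.
Both steps are carried out in full below.

Section~\ref{sec:param} contains the whole proof of Theorem~\ref{th:main}.
In Section~\ref{sec:compl} we check that our condition \eqref{eq:A} is that of
\cite{LM}, and we deduce Corollary~\ref{cor:infinite}.

\section{Hyperbolic Heron triangles -- Side and angle parametrization}
\label{sec:param}

\subsection{Finding the parametrization}
We need only basic hyperbolic trigonometry \cite[Chapter~7]{Beardon}.
Any three positive numbers $\alpha,\beta,\gamma$ with sum less than $\pi$ are
the angles of a triangle, unique up to isometry. Its sides satisfy the law of
cosines
\begin{equation}\label{eq:cos}
  \sin(\alpha)\sin(\beta)\cosh(c)=\cos(\gamma)+\cos(\alpha)\cos(\beta),
\end{equation}
the analogous laws for $a$ and $b$, and the law of sines
\begin{equation}\label{eq:sin}
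  \frac{\sinh(a)}{\sin(\alpha)}=\frac{\sinh(b)}{\sin(\beta)}
  =\frac{\sinh(c)}{\sin(\gamma)}.
\end{equation}

Fix an admissible pair $(m,u)$, and with it $A$, $\beta$ and
$\delta=A+\beta<\pi$. Substituting $\gamma=\pi-\delta-\alpha$ in
\eqref{eq:cos} and dividing by $\sin(\alpha)$ gives
\[
  \sin(\beta)\cosh(c)=\sin(\delta)+\big(\cos(\beta)-\cos(\delta)\big)\cot(\alpha).
\]
To express the three coefficients in terms of $m$ and $u$, put $d=1+m^2$ and
\begin{gather*}
  r=ud,\qquad q=(m+u)(1-mu),\\
  k=m^2+2mu-m^2u^2=d-(1-mu)^2=(m+u)^2-u^2d.
\end{gather*}
These are positive rational numbers, and $n=kd$. From
\[
  e^{i\beta}=\frac{d(1+iu)^2}{d(1+u^2)},\qquad
  e^{i\delta}=\frac{\big((1-mu)+i(m+u)\big)^2}{d(1+u^2)}
\]
we read off that $\sin(\beta)$, $\sin(\delta)$ and $\cos(\beta)-\cos(\delta)$
are $2r$, $2q$ and $2k$ divided by $d(1+u^2)$. The law of cosines is therefore
\begin{equation}\label{eq:linear}
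  r\cosh(c)=q+k\cot(\alpha).
\end{equation}

To an oriented triangle we attach the coordinates
\[
  h=e^{\pm c},\qquad t=\tan(\alpha/2),
\]
with the plus sign when $\alpha,\beta,\gamma$ occur in counterclockwise order.
We also write $\tau=\cot(\delta/2)=(1-mu)/(m+u)$.

\begin{lemma}\label{lem:triangles}
The coordinates $(h,t)$ give a bijection from the oriented triangles with area
$A$ and angle $\beta$ onto the real solutions of
\begin{equation}\label{eq:C}
  r\Big(h+\frac1h\Big)+k\Big(t-\frac1t\Big)=2q
\end{equation}
with $0<t<\tau$. The triangle is Heron if and only if $h,t\in\Q$.
\end{lemma}

\begin{proof}
There is exactly one triangle for each $\alpha\in(0,\pi-\delta)$, that is, for
each $t\in(0,\tau)$. Fix such a $t$. Since $2\cot(\alpha)=1/t-t$, comparison
with \eqref{eq:linear} shows that \eqref{eq:C} says $h+1/h=2\cosh(c)$.
Its two solutions $h=e^{\pm c}$ belong to the two orientations.

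A Heron triangle has $h\in\Q$ and $t=\sin(\alpha)/(1+\cos(\alpha))\in\Q$.
Conversely, let $h,t\in\Q$. Then $e^{iA}$, $e^{i\beta}$, $e^{i\alpha}$ and
$e^{i\gamma}=-e^{-i(A+\beta+\alpha)}$ lie in $\Q(i)$, so
$\cosh(a),\cosh(b)\in\Q$ by the laws of cosines. As $\sinh(c)\in\Q$, we get
$\sinh(a),\sinh(b)\in\Q$ from \eqref{eq:sin}. Hence $e^a,e^b,e^c\in\Q$.
\end{proof}

\subsection{Finding the Weierstrass form}\label{sub:cubic}
We replace $h$ and $t$ by a ratio and a sum:
\begin{equation}\label{eq:change}
  z=\frac{krh}{t},\quad s=rh+kt,
  \qquad\text{with inverse}\qquad
  t=\frac{ks}{z+k^2},\quad h=\frac{zt}{kr}.
\end{equation}
Since $z+k^2=ks/t$, this is a bijection from the pairs $(h,t)$ with
$ht(rh+kt)\neq0$ onto the pairs $(z,s)$ with $zs(z+k^2)\neq0$, over $\Q$ as
well as over $\R$.

Equation \eqref{eq:C} reads $2q-s=r/h-k/t$. Multiplying by $s=rh+kt\ne0$, we
obtain the equivalent equation
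\[
  2qs-s^2=r^2-k^2-z+\frac{k^2r^2}{z},
\]
and completing the square turns it into
\begin{equation}\label{eq:square}
  z(q-s)^2=z^2+(q^2+k^2-r^2)z-k^2r^2.
\end{equation}
Now $kr=nu$ and $q^2=(k+u^2d)(d-k)=n(1-u^2)-k^2+r^2$, so the right-hand side
of \eqref{eq:square} is $(z+n)(z-nu^2)$. Multiplying by $z\neq0$ and setting
\begin{equation}\label{eq:xy}
  x=z+n,\qquad y=z(q-s),
\end{equation}
we conclude that \eqref{eq:C} is equivalent to
$y^2=x(x-n)\big(x-n(u^2+1)\big)$.

In these coordinates the requirement $0<t<\tau$ becomes the open condition
\begin{equation}\label{eq:A}\tag{A}
  0<t<\frac{1-mu}{m+u},\qquad\text{where}\quad
  t=\frac{k(qz-y)}{z(z+k^2)},\quad z=x-n,
\end{equation}
it being understood that the denominator is nonzero.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) By Lemma~\ref{lem:triangles}, the oriented Heron triangles correspond to
the rational solutions of \eqref{eq:C} with $0<t<\tau$. These have $h,t>0$, so
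they lie in the domain of \eqref{eq:change}. In the other direction, a point
satisfying \eqref{eq:A} has $z(z+k^2)\ne0$ and $s=q-y/z\neq0$, so it lies in
the domain of the inverse. Thus \eqref{eq:change} and \eqref{eq:xy} map these
solutions bijectively onto the points of $E(\Q)$ satisfying \eqref{eq:A}.

(2) Give each triangle, Heron or not, the orientation with $h=e^c$. By (1) it
suffices to show that the resulting points of $E(\R)$ fill out the arc
\eqref{eq:Aplus}. As $t$ increases from $0$ to $\tau$, equation
\eqref{eq:linear} shows that $h$ decreases continuously from $+\infty$, and
hence so does $x=n(1+uh/t)$. As $t\to\tau$ we have $\gamma\to0$, and
\eqref{eq:cos} gives $h+1/h\to u\tau+1/(u\tau)$. Since $u\tau<1<h$, it follows
that $h\to1/(u\tau)$. So $x$ runs through the interval $x>n(1+\tau^{-2})$, which
is the one in \eqref{eq:Aplus}. On this interval $x>n(1+u^2)$, so $y$ never
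vanishes. Finally $y=z(q-rh-kt)$ is negative for large $h$, and therefore
throughout.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Comparison with the angle parametrization}
By \eqref{eq:square} and \eqref{eq:xy}, the equation of $E$ can be written as
\begin{equation}\label{eq:factor}
  (y-qz)(y+qz)=z(z+k^2)(z-r^2).
\end{equation}
Consequently, as a rational function on $E$,
\[
  t=-\frac{k(z-r^2)}{y+qz}=-\frac{k\big(x-d(m+u)^2\big)}{y+q(x-n)},
\]
and this is the expression through which condition (A) is imposed in
\cite{LM}. It breaks down at the three points of the line $y+qz=0$, where
$z=0,-k^2,r^2$. The first two are excluded by hand in \cite{LM}, and they fail
our condition as well. At the third,
\[
  P=(n+r^2,\,-qr^2),
\]
our formula gives $t=2kq/(k^2+r^2)$, which is the value found in \cite{LM}.
The only other affine point where our formula is undefined is $z=-k^2$, $y=qz$.
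There the expression above is negative, so both conditions fail. The two
conditions thus select exactly the same points.

\subsection{A point of infinite order}
Like \cite{LM}, we derive the corollary from the point $P$ and a density
argument. We use two known facts. By Mazur's theorem \cite{Mazur}, an elliptic
curve over $\Q$ with three rational points of order two has rational torsion
$\Z/2\Z\times\Z/2N\Z$ with $1\le N\le4$. On the curve $y^2=z^3-n^2z$, with $n$
a positive rational number, every affine rational torsion point has $y=0$
\cite[Chapter~I, \S9]{Koblitz}.

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
The point $P$ has $x>n$, so it lies on the identity component of $E(\R)$. This
component is a circle group containing the arc \eqref{eq:Aplus}. If $P$ has
infinite order, then its multiples are dense in the circle, and
Theorem~\ref{th:main} gives infinitely many triangles.

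By Mazur's theorem, $P$ has finite order if and only if $24P=O$. This is
equivalent to $f(m,u)=0$, where $f\in\Z[m,u]$ is the $24$th division polynomial
of $E$ evaluated at $P$. For an admissible pair with $u=1$ the curve is
$y^2=z^3-n^2z$, and $P$ has $y\neq0$, so $P$ has infinite order. Hence
$f(m,1)\ne0$ for all these pairs, and in particular $f$ is not the zero
polynomial.
\end{proof}

\end{document}
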